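\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathbb{N}}
\def\A{\mathbb{A}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\cT{\mathcal{T}}
\def\ind{\mathbf{1}}
\newcommand{\s}[1]{\mathsf{#1}}

\begin{document}
\title{\Large\bf Sensitivities of multiscale reaction networks with unbounded or non-ergodic fast dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stochastic reaction networks with fast reactions are usually simulated through a reduced model. Gupta and Khammash studied the convergence of first-order parameter sensitivities to those of the reduced model, for one fast time-scale and a finite, ergodic fast subsystem. We prove that sensitivities of every order converge, without assuming ergodicity, in two situations. In the first, the fast reactions do not increase the size of the state, and they may act on any number of time-scales. In the second, they have mass-action form and may explore infinite sets. For one fast time-scale we then need only a stretched-exponential moment bound. For several we also need a reversibility condition, which cannot be dropped. If a single fast time-scale relaxes in polynomial time, the error has the optimal order $1/N$. In general no power of $N$ bounds it. We also show that the original theorem needs an additional hypothesis on the fast propensities. The proofs combine the matrix-forest theorem, an interpolation inequality and the structure of mutual reachability in Petri nets.
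\end{abstract}

\section{Introduction}

A chemical system in which some species are scarce is commonly modelled as a continuous time Markov chain that counts molecules. The rate parameters are seldom known precisely, so one wants the derivatives of expected outputs with respect to them. These \emph{parameter sensitivities} are usually estimated by simulation, which is slow if a few reactions fire much more often than the rest. The standard remedy is to average out the fast reactions and simulate a reduced model \cite{CGP,ELV,KK}. This paper asks when the reduced model also has the correct sensitivities.

Consider $d$ species and $K$ reactions. In state $x\in\N_0^d$, reaction $k$ fires at rate $N^{\beta_k}\lambda_k(x,\theta)$ and moves the state to $x+\zeta_k\ne x$. Here $\theta$ is a vector of parameters, $N\ge1$ measures the separation of time-scales, and the reference time-scale has been absorbed into the real exponents $\beta_k$. We call reaction $k$ \emph{fast}, \emph{natural} or \emph{slow} if $\beta_k$ is positive, zero or negative. Let $X^N_\theta$ be the resulting process, started at $x_0$, and for an output function $f$ put
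\[
u^N(t,\theta)=\E f(X^N_\theta(t)).
\]
Model reduction gives a chain $\hat X_\theta$ and an averaged output $f_\theta$ such that $u^N$ converges to $\hat u(t,\theta)=\E f_\theta(\hat X_\theta(t))$. The question is whether
\begin{equation}\label{commute}
\lim_{N\to\infty}\frac{\partial u^N}{\partial\theta}(t,\theta)=\frac{\partial\hat u}{\partial\theta}(t,\theta).
\end{equation}

The closest earlier result is that of Gupta and Khammash \cite[Theorem 3.2]{GK}. It asserts \eqref{commute}, without a rate, when there is one fast time-scale and the fast dynamics is finite and ergodic for each value of the slow variable. They indicate, without proof, an extension to infinite fast subsystems with a Lyapunov function, and they treat several fast time-scales by successive limits. For finite state spaces, Hashemi, N\'u\~nez, Plech\'a\v c and Vlachos \cite{HNPV} bound the error of expectations by $O(1/N)$, but take the convergence of sensitivities from \cite{GK}. Hybrid limits, in which species numbers grow with $N$, are studied in \cite{GKhybrid} and are not considered here. Steady-state sensitivities on infinite state spaces have been analysed under Lyapunov conditions \cite{DGK,RG,WP}. For the reduction itself, see \cite{CWSC,YZ} for finite chains and \cite{HW} for a class of networks with transient fast states.

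We prove \eqref{commute} for derivatives of every order and without assuming ergodicity (Theorem \ref{main}). If the fast reactions cannot increase the size of the state, the exponents $\beta_k$ are arbitrary and all time-scales are separated in a single limit. If the fast reactions have mass-action form, the fast subsystem may be infinite, and a moment bound replaces all assumptions on its long-time behaviour. Theorem \ref{rate} gives the first-order term in $1/N$ for every sensitivity. On a finite state space this term is accessible by classical perturbation theory, so the interest of that theorem lies in the infinite case.

One might hope that the moment bound gives \eqref{commute} for every mass-action network, whatever its exponents. Theorem \ref{main} shows that this is true for one fast time-scale, and Theorem \ref{sharp} shows that it is false for two. The latter also gives a counterexample to the statement in \cite{GK}, whose hypotheses do not control how the fast propensities depend on $\theta$ across different states.

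The proof does not use couplings. We first bound the derivatives of a finite chain by a power of its number of states, whatever the sizes of its rates. This uses the matrix-forest theorem \cite{CA}, whose use for relative perturbations follows the idea of entrywise bounds for stationary distributions \cite{OC}, together with a quantitative form of an argument of Dmitriev and Dynkin \cite{DD}. Truncation and interpolation, as in Bernstein's inverse theorems of approximation theory, then show that the derivatives of $u^N$ grow at most like a power of $\log N$. It therefore suffices to prove that $u^N$ itself converges faster than every power of $1/\log N$. For mass-action networks we obtain this rate from the fact that mutually reachable states are joined by short paths \cite{ES,Leroux}.

Section \ref{sec:red} describes the assumptions and the reduced models. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}, apart from the counterexamples, which are in Section \ref{sec:ex}. The Appendix contains the lemma on short paths.

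\section*{Notation}
We write $\|x\|$ for the $1$-norm of a state and $\mu g=\sum_x\mu(x)g(x)$ for the integral of $g$ against $\mu$. With the weight $w\geq 1$ of Section \ref{sec:red}, put $\|\mu\|_q=\sum_x|\mu(x)|w(x)^q$. A function is \emph{polynomially growing} if it is bounded by $Cw^p$ uniformly in $\theta$. The letters $C,c,p$ denote positive constants that may change from line to line. They never depend on $N$, on $\theta$ or on the truncation level $R$. We put $\ell_N=\log(eN)$.

The parameter $\theta$ ranges over a compact box $U$ with non-empty interior, and we fix $0<t_0\le T/2$. For a function $g(t,\theta)$, let $|g|_r$ be the supremum over $[t_0,T]\times U$ of the absolute values of its partial derivatives of order at most $r$ in the variables $(\log t,\theta)$. The Landau--Kolmogorov inequality on a box states that
\begin{equation}\label{LK}
|g|_r\le C\,|g|_0^{1-r/n}\,|g|_n^{r/n}\qquad(0\le r\le n).
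\end{equation}
The constant does not depend on $t_0$, since the range of $\log t$ is a union of intervals of length $\log2$.

\section{Model reduction for multiscale networks}\label{sec:red}

Let $\cS\subset\N_0^d$ be a set that contains $x_0$ and cannot be left. Let $\alpha_1>\dots>\alpha_L$, with $L\ge1$, be the distinct positive exponents, and put $\Gamma_j=\{k:\beta_k=\alpha_j\}$. Let $\delta$ be the smallest positive difference between two of the numbers $0,\beta_1,\dots,\beta_K$. The generator of $X^N_\theta$ is
\[
\A^N=\sum_{j=1}^LN^{\alpha_j}Q_j+Q_0+Q^N_-,\qquad Q_jg(x)=\sum_{k\in\Gamma_j}\lambda_k(x,\theta)\big(g(x+\zeta_k)-g(x)\big),
\]
where $Q_0$ and $Q^N_-$ collect the natural and the slow reactions. We usually suppress $\theta$.

The size of a state is measured by a weight $w:\cS\to[1,\infty)$. We require that $\{w\le R\}$ has at most $CR^p$ elements and that a reaction changes $w$ by at most $C$.

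\begin{assumption}\label{reg}
For some $n\ge2$, each $\lambda_k(x,\cdot)$ belongs to $C^n(U)$. Every partial derivative $\partial\lambda_k$ in $\theta$, of order between $0$ and $n$, satisfies
\[
|\partial\lambda_k|\le Cw^p\lambda_k\quad\text{if $k$ is fast},\qquad|\partial\lambda_k|\le Cw^p\quad\text{otherwise}.
\]
\end{assumption}

For $w=1+\|x\|$, mass-action kinetics with positive smooth rate constants satisfies this for every $n$. In addition we assume one of the next two conditions.

\begin{condition}\label{F}
No fast reaction increases $w$. At each state $x$, the reactions that increase $w$ have total propensity at most $Cw(x)$.
\end{condition}

This is the setting of \cite{GK}, with $w$ equal to one plus the norm of the slow variable, except that we allow any $L$ and do not require ergodicity.

\begin{condition}\label{M}
The weight is $w(x)=1+\|x\|$, and the following hold.
\begin{itemize}
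\item[(A)] For each fast $k$ there is $\nu_k\in\N_0^d$, with $\nu_k+\zeta_k\in\N_0^d$, such that $cw^{-p}\le\lambda_k\le Cw^p$ on $\{x\ge\nu_k\}$ and $\lambda_k=0$ elsewhere.
\item[(B)] The process does not explode, and there are $0<a\le1\le b$ such that
\[
\E_x\exp\big(w(X^N_\theta(s))^a\big)\le\exp\big(Cw(x)^b\big)\qquad\text{for all }x\in\cS,\ s\le T,\ N\ge1,\ \theta\in U.
\]
\item[(C)] For each $j<L$, the effect of any firing of a reaction in $\Gamma_1\cup\dots\cup\Gamma_j$ can be undone by a sequence of reactions in this set.
\end{itemize}
\end{condition}

Part (C) is empty if $L=1$. It holds if $\Gamma_1,\dots,\Gamma_{L-1}$ are weakly reversible networks.

Without ergodicity, the states of the reduced model need not be values of a linear projection. We therefore use the following notion.

\begin{definition}
A \emph{reduced model} consists, for each $\theta$, of a countable set $\cC$, probability measures $\pi_G$ and functions $h_G\ge0$ on $\cS$, for $G\in\cC$, with $\sum_Gh_G=1$ and $\pi_Gh_G=1$, and a Markov chain $\hat X_\theta$ on $\cC$ with initial law $(h_G(x_0))_G$. We put $f_\theta(G)=\pi_Gf$ and $\hat u(t,\theta)=\E f_\theta(\hat X_\theta(t))$.
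\end{definition}

The usual reduced model is built one time-scale at a time. Start with $\cC_0=\cS$, $\pi_x=\delta_x$ and $h_x=\ind_{\{x\}}$. Given $(\pi_D,h_D)_{D\in\cC_{j-1}}$, let $Z_j$ be the chain on $\cC_{j-1}$ with rates $\pi_DQ_jh_{D'}$, and let $\cC_j$ be the set of its closed communicating classes. Suppose that these classes are positive recurrent, with stationary laws $\bar\pi_G$, and that the probabilities $\bar h_G(D)$ of absorption in them sum to one. Then put
\[
\pi_G=\sum_D\bar\pi_G(D)\pi_D,\qquad h_G=\sum_D\bar h_G(D)h_D\qquad(G\in\cC_j).
\]
The \emph{averaged model} has state space $\cC_L$ and generator $\hat\A(G,G')=\pi_GQ_0h_{G'}$. In the setting of \cite{GK} it is the reduced model used there. Under Condition \ref{F} each $Z_j$ stays in a finite set, so the recursion is always possible. We say that there is \emph{no leakage} if
\begin{equation}\label{noleak}
Q_ih_G=0\qquad\text{for all }G\in\cC_j\text{ and }1\le i\le j\le L.
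\end{equation}
This is automatic for $L=1$.

\section{The Main Result}\label{sec:main}

\begin{theorem}\label{main}
Suppose that Assumption \ref{reg} holds, together with Condition \ref{F} or Condition \ref{M}. Then there is a reduced model such that, for every polynomially growing $f$, the function $\hat u$ is $C^{n-1}$ on $[t_0,T]\times U$ and
\[
\lim_{N\to\infty}|u^N-\hat u|_{n-1}=0.
\]
\begin{itemize}
\item[(A)] Under Condition \ref{F} and \eqref{noleak}, this holds for the averaged model.
\item[(B)] Under Condition \ref{M}, the averaged model is well defined, and for this model
\[
|u^N-\hat u|_{n-1}\le C\exp\big(-(\log N)^c\big).
\]
\end{itemize}
\end{theorem}

Taking $n=2$ gives \eqref{commute}, uniformly in $(t,\theta)$. For smooth propensities, all derivatives converge. The next result gives the exact order of the error when the fast dynamics relaxes in polynomial time.

\begin{theorem}\label{rate}
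Suppose that all $\beta_k\in\{0,1\}$, that Assumption \ref{reg} holds for every $n$, and that Condition \ref{F} or Condition \ref{M} holds. Let $e^{sQ_1}$ be the transition function of the fast reactions, and let $\Pi(x,\cdot)=\sum_Gh_G(x)\pi_G$. Suppose that for every $q$,
\begin{equation}\label{relax}
x\mapsto\int_0^\infty\big\|e^{sQ_1}(x,\cdot)-\Pi(x,\cdot)\big\|_q\,ds\quad\text{is polynomially growing}.
\end{equation}
Then for every polynomially growing $f$ there is a smooth function $u_1(t,\theta)$ such that, for every $r$,
\[
\Big|u^N-\hat u-\frac{u_1}N\Big|_r\le C_rN^{-5/4}.
\]
\end{theorem}

The following theorem shows in which respects these results cannot be improved.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(A)] The relative bound on the fast propensities in Assumption \ref{reg} cannot be replaced by an absolute bound. Some network with bounded $\theta$-derivatives of every order satisfies Condition \ref{F} and all hypotheses of \cite[Theorem 3.2]{GK}, and yet the left side of \eqref{commute} is $0$ while the right side is $1$.
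\item[(B)] Neither part (A) nor part (C) of Condition \ref{M} can be dropped. In each case some network satisfies Assumption \ref{reg} and the other two parts, and $u^N$ converges to a function that is not Lipschitz in $\theta$. The network that violates (C) has mass-action kinetics and $L=2$.
\item[(C)] For some mass-action network with $\beta_k\in\{0,1\}$ that satisfies both conditions, the quantity $\sup_\theta|\partial_\theta u^N-\partial_\theta\hat u|$ at $t=1$ decays more slowly than every power of $N$.
\item[(D)] In Theorem \ref{rate}, $\partial_\theta u_1$ need not vanish.
\end{itemize}
\end{theorem}

We do not know whether polynomial moments of all orders would suffice in part (B) of Condition \ref{M}.

\subsection{Steady-state sensitivities}
Let $X_\theta$ be a mass-action network on a single time-scale, with positive smooth rate constants, that satisfies the bound in Condition \ref{M}(B) uniformly over $s\ge0$. Apply Theorem \ref{main} to $X^N_\theta(t)=X_\theta(Nt)$, in which all reactions are fast. It shows that $\sum_Gh_G(x_0)\pi_Gf$ is smooth in $\theta$, and that each $\theta$-derivative of $\E f(X_\theta(t))$ converges to the corresponding derivative of this sum, with error at most $C\exp(-(\log t)^c)$. Neither irreducibility nor a spectral gap is needed.

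\subsection{Several reduction steps}
Suppose, as in \cite[Section 3.2]{GK}, that each reduction step is ergodic on the level sets of a quantity conserved by $\Gamma_1\cup\dots\cup\Gamma_j$. Then each $h_G$ is the indicator of a level set, so \eqref{noleak} holds. Under Condition \ref{F}, Theorem \ref{main}(A) therefore replaces the successive limits by a single one. If \eqref{noleak} fails, the sensitivities still converge, but the reduced model may have additional transitions. For example, if $\s A\to\s B$ and $\s B\to\s C$ have rate $N$ and $\s B\to\s A$ has rate $N^2$, then the limit contains $\s A\to\s C$ at rate one.

\section{Proofs}\label{sec:proofs}

Sections \ref{sec:fin} and \ref{sec:trunc} bound the derivatives of $u^N$. Theorem \ref{main} is proved under Condition \ref{F} in Section \ref{sec:F}, and under Condition \ref{M} in Sections \ref{sec:stat} and \ref{sec:M}. Theorem \ref{rate} is proved in Section \ref{sec:rate}. All bounds involving $f$ are uniform over $|f|\le w^q$, for fixed $q$.

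\subsection{Finite Markov chains with complex rates}\label{sec:fin}

Consider $m$ points and finitely many directed edges $e=(e_-,e_+)$ with $e_-\ne e_+$. Parallel edges are allowed. For complex numbers $z_e$, put
\[
Q(z)g(x)=\sum_{e:\,e_-=x}z_e\big(g(e_+)-g(x)\big).
\]
We use the supremum norm on functions and the induced norm on matrices. A \emph{forest} is a set of edges with no cycle and with at most one edge leaving each point. It leads each point to a \emph{root}, which is a point with no outgoing edge. For $r>0$, the matrix-forest theorem \cite{CA} states that $\det(I-Q(z)/r)$ is the denominator below and that, when it is non-zero, $J_z=(I-Q(z)/r)^{-1}$ has entries
\begin{equation}\label{forest}
J_z(x,y)=\frac{\sum_{\text{forests }\varphi\text{ leading $x$ to the root $y$}}\ \prod_{e\in\varphi}(z_e/r)}{\sum_{\text{forests }\varphi}\ \prod_{e\in\varphi}(z_e/r)}.
\end{equation}

\begin{lemma}\label{finite}
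Let $\kappa_e\ge0$.
\begin{itemize}
\item[(A)] There is an absolute constant $C$ such that $\|e^{tQ(z)}\|\le Cm^4$ for all $t\ge0$, whenever $|z_e-\kappa_e|\le\kappa_e/(Cm^3)$ for all $e$.
\item[(B)] Let $\kappa^N_e=N^{\beta_e}\kappa_e$ with real $\beta_e$. Then $e^{tQ(\kappa^N)}$ converges for each $t>0$. The limit is continuous in $t>0$ and has a limit as $t\downarrow0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $Q=Q(\kappa)$. We first bound the resolvent on the imaginary axis. Let $\sigma>0$, let $\|g\|=1$ and put $h=(i\sigma-Q)g$. After multiplying $g$ by a phase, we have $g(x_*)=1$ for some $x_*$. The derivative of $e^{-i\sigma s}e^{sQ}g$ in $s$ has norm at most $\|h\|$, and $e^{sQ}$ is stochastic. So for each $s\ge0$ there is a point $x$ with
\[
\operatorname{Re}\big(e^{-i\sigma s}g(x)\big)\ge1-s\|h\|.
\]
Use this for $\sigma s=2\pi j/(m+1)$, $j=0,\dots,m$. Two values of $j$ share the same point $x$, and averaging their inequalities gives
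\[
1-\frac{2\pi\|h\|}\sigma\le\cos\frac\pi{m+1}\le1-\frac2{(m+1)^2}.
\]
With $M=4\pi(m+1)^2$ we obtain $\|(\pm i\sigma-Q)^{-1}\|\le M/(4\sigma)$, the second sign following by conjugation.

Let $\Sigma=\{\xi\ne0:\operatorname{Re}\xi\ge-|\xi|/M\}$. We claim that $\|(\xi-Q)^{-1}\|\le M/|\xi|$ on $\Sigma$. If $\operatorname{Re}\xi\ge|\xi|/M$, this follows from the bound $1/\operatorname{Re}\xi$ for Markov generators. Otherwise $|\operatorname{Im}\xi|\ge3|\xi|/4$, and so $\|(\xi-Q)g\|\ge(3|\xi|/M-|\xi|/M)\|g\|$.

Now let $|z_e-\kappa_e|\le\rho\kappa_e$ with $\rho=1/(96mM)$. Fix $\xi\in\Sigma$ and take $r=|\xi|$. A forest has fewer than $m$ edges, so each product in \eqref{forest} differs from its value at $\kappa$ by a relative error of at most $2m\rho$. The values at $\kappa$ are non-negative. Hence $J_z$ exists and $\|J_z-J_\kappa\|\le8m\rho$. Put $B_z=I+(\xi/r-1)J_z$, so that $(\xi-Q(z))J_z=rB_z$. Then
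\[
\|B_\kappa^{-1}\|=\|I+(r-\xi)(\xi-Q)^{-1}\|\le3M,\qquad\|B_z-B_\kappa\|\le16m\rho=\frac1{6M}.
\]
Thus $\|B_z^{-1}\|\le6M$, and $(\xi-Q(z))^{-1}=r^{-1}J_zB_z^{-1}$ has norm at most $12M/|\xi|$. For $t>0$ we have
\begin{equation}\label{contour}
e^{tQ(z)}=\frac1{2\pi i}\int e^{t\xi}(\xi-Q(z))^{-1}d\xi,
\end{equation}
integrated along the boundary of $\Sigma\cap\{|\xi|\ge1/t\}$. The arc contributes $O(M)$. On the two rays $|e^{t\xi}|=e^{-t|\xi|/M}$, so they contribute $O(M^2)$. This proves (A).

For (B), the denominator of \eqref{forest} at $\kappa^N$ is a finite sum of real powers of $N$, each multiplied by a polynomial in $1/r$ with non-negative coefficients. The numerators are partial sums of it. Dividing by the highest power of $N$ shows that $J_{\kappa^N}$ converges to a rational function of $r$. So $B_{\kappa^N}$ converges, and since its inverse is bounded, the resolvent converges on $\Sigma$. Dominated convergence in \eqref{contour} gives a limit that is continuous in $t>0$. This limit is bounded and has a rational Laplace transform. It is therefore a finite combination of functions $t^je^{\xi t}$, and has a limit at $0$.
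\end{proof}

\subsection{Truncation}\label{sec:trunc}

For $R\ge w(x_0)$, let $\tau_R$ be the exit time from $\{w\le R\}$, and put
\[
u^N_R(t,\theta)=\E\big(f(X^N_\theta(t))\ind_{\{\tau_R>t\}}\big),\qquad\varepsilon_N(R)=\sup_\theta\P(\tau_R\le T).
\]

\begin{proposition}\label{trunc}
Under Assumption \ref{reg}, with constants that do not depend on $t_0$,
\[
|u^N_R|_n\le CR^p,\qquad|u^N_{2R}-u^N_R|_{n-1}\le CR^p\varepsilon_N(R)^{1/n}.
\]
\end{proposition}

\begin{proof}
Replace $\{w>R\}$ by one absorbing point, at which $f=0$. This leaves $m\le CR^p$ points. We have $u^N_R=e^{Q(z)}f(x_0)$, where there is an edge $e$ for each state $x$ and reaction $k$, and $z_e=tN^{\beta_k}\lambda_k(x,\theta)$.

Fix a base point $(t_*,\theta_*)$, and let $\kappa$ be the value of $z$ there. If $k$ is fast and $\kappa_e=0$, then $z_e$ vanishes identically by Gronwall's inequality, and we delete $e$. Write $z_e=\kappa_e(1+y_e)$ for the other fast edges and $z_e=\kappa_e+y_e$ for the remaining edges. For complex $y$ with $\max|y_e|\le cm^{-4}$, we have $Q(z)=Q'+Q''$, where $Q'$ is covered by Lemma \ref{finite}(A) and $\|Q''\|\le2Kcm^{-4}$. Duhamel's formula and Gronwall's inequality give
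\[
\|e^{Q(z)}\|\le Cm^4\exp(Cm^4\|Q''\|)\le Cm^4.
\]
By Cauchy's estimates on this polydisc, the differentials of $y\mapsto e^{Q(z)}$ at $0$, up to order $n$, have norm at most $Cm^{4+4n}$. By Assumption \ref{reg}, the derivatives of each $y_e$ in $(\log t,\theta)$ at the base point are at most $CR^p$. The chain rule gives the first bound. The second follows from the first, from \eqref{LK} and from $|u^N_{2R}-u^N_R|_0\le(2R)^q\varepsilon_N(R)$.
\end{proof}

Under Condition \ref{F} we have $\A^Nw^q\le C_qw^q$ for every $q\ge1$. Hence the process does not explode, and $\varepsilon_N(R)\le C_qR^{-q}$. Under Condition \ref{M}, leaving $\{w\le R\}$ requires a reaction to fire from a state with $w>R-C$. The expected number of such firings gives $\varepsilon_N(R)\le CN^{\alpha_1}e^{-R^a/2}$. In both cases, for every $q$,
\begin{equation}\label{moments}
\E_xw(X^N(s))^q\le Cw(x)^p\qquad(s\le T).
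\end{equation}
Stopping at $\tau_R$ shows that Dynkin's formula applies to $g$ whenever $g$ and $\A^Ng$ are polynomially growing. Let $\mu_s$ be the law of $X^N(s)$.

\begin{corollary}\label{cor}
Under Condition \ref{F}, $\sup_N|u^N-u^N_R|_{n-1}\to0$ as $R\to\infty$. Under Condition \ref{M}, $|u^N-u^N_R|_{n-1}\le C/N$ for all $R\ge R_N$, where $R_N=C\ell_N^{1/a}$. In both cases
\begin{equation}\label{apriori}
|u^N|_{n-1}\le C\ell_N^p,\qquad|\partial_s\mu_sf|\le C\ell_N^p/s\quad(0<s\le T).
\end{equation}
\end{corollary}

\begin{proof}
Sum the second bound of Proposition \ref{trunc} over $R,2R,4R,\dots$. Adding the first bound, at $R=w(x_0)$ or $R=R_N$, gives the first part of \eqref{apriori}. The second part follows because the constants do not depend on $t_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main} under Condition \ref{F}}\label{sec:F}

For fixed $R$, the functions $u^N_R$ converge pointwise by Lemma \ref{finite}(B), and they are bounded in $|\cdot|_n$. By the Arzel\`a--Ascoli theorem they converge in $|\cdot|_{n-1}$. By Corollary \ref{cor}, so does $u^N$.

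We next identify the limit. The argument applies to every initial state and every $T$. So the transition kernels converge, row by row in total variation, to stochastic kernels $P_t$. These are continuous in $t>0$ and satisfy $P_{s+t}=P_sP_t$. Started at $x$, the process leaves $\{w\le w(x)\}$ by time $t$ with probability $O(t)$, uniformly in $N$. Hence, by Lemma \ref{finite}(B), $\Pi=\lim_{t\downarrow0}P_t$ exists and is stochastic. It satisfies $\Pi P_t=P_t\Pi=P_t$ and $\Pi^2=\Pi$.

Each row of $\Pi$ is thus a stationary law of $\Pi$. Therefore $\Pi(x,\cdot)=\sum_Gh_G(x)\pi_G$, where $G$ runs over the positive recurrent classes of $\Pi$, $\pi_G$ is the stationary law on $G$, and $h_G(x)=\Pi(x,G)$. Then $\hat P_t(G,G')=\pi_GP_th_{G'}$ is a standard Markov transition function, and
\begin{equation}\label{limitkernel}
P_t(x,\cdot)=\sum_{G,G'}h_G(x)\hat P_t(G,G')\pi_{G'}.
\end{equation}
This is the required reduced model.

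For (A), let $\pi_G$ and $h_G$ now refer to the recursion of Section \ref{sec:red}, and assume \eqref{noleak}. Work on the finite set $\{w\le R\}$, which fast reactions cannot leave, and kill the process when it exits. Denote the killed operators by a subscript $R$. For $r>0$, the measure $\nu^N=r\delta_{x_0}(r-\A^N_R)^{-1}$ converges to some $\nu$, and
\begin{equation}\label{res}
\nu^N(r-\A^N_R)g=rg(x_0).
\end{equation}
Suppose that $\nu=\sum_{D\in\cC_{j-1}}\bar\nu(D)\pi_D$, which is true for $j=1$. Take $g=h_{D'}$ in \eqref{res}, divide by $N^{\alpha_j}$ and use \eqref{noleak}. In the limit $\nu Q_jh_{D'}=0$. So $\bar\nu$ is invariant for $Z_j$, and $\nu$ is a combination of the $\pi_G$ with $G\in\cC_j$.

After $L$ steps, take $g=h_G$ with $G\in\cC_L$. This gives $\nu(r-Q_{0,R})h_G=rh_G(x_0)$. It is the resolvent equation of the averaged chain, killed when a natural reaction leads out of $\{w\le R\}$. The laws at each $t>0$ agree by uniqueness of Laplace transforms. As $R\to\infty$, the killed chains increase to the minimal chain with generator $\hat\A$, and no mass is lost because $P_t$ is stochastic. \qed

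\subsection{Approximately stationary measures}\label{sec:stat}

We assume Condition \ref{M} in this section and the next. Write $x\sim_jy$ if $x$ and $y$ can be reached from each other by reactions in $\Gamma_1\cup\dots\cup\Gamma_j$. A class is \emph{closed} if these reactions cannot leave it. For $j<L$ every class is closed, by part (C). We shall see that $\cC_j$ can be identified with the set of closed $\sim_j$-classes, and we use this notation from now on. For a class $G$, put $w(G)=\min_{x\in G}w(x)$.

The symbol $\omega(\eta)$ denotes a function of the form $C\exp(-(\log(1/\eta))^c)$, with constants that may change from line to line. Positive powers and compositions of such functions are bounded by functions of the same form. So are their products with powers of $\log(1/\eta)$. We put $\omega_N=\omega(1/N)$.

\begin{proposition}\label{static}
Let $1\le j\le L$. The closed communicating classes of $Z_j$ correspond to the closed $\sim_j$-classes and are positive recurrent. Let $\Lambda_j(x,\cdot)=\pi_G$ if $x\in G\in\cC_j$, and $\Lambda_j(x,\cdot)=0$ if $x$ lies in no closed class.
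\begin{itemize}
\item[(A)] For $x\in G\in\cC_j$ we have $\pi_G(e^{w^a})\le\exp(Cw(G)^b)$ and $\pi_G(x)\ge\exp(-Cw(x)^p)$.
\item[(B)] Let $\mu$ be a probability measure with $\mu(e^{w^a})\le M$ and $\|\mu\A^N\|_0\le\eta N^{\alpha_j}$, where $N^{-\delta}\le\eta\le1$. Then $\|\mu-\mu\Lambda_j\|_q\le M\omega(\eta)$ for every $q$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $j$. At level $0$ the classes are points, (A) is trivial and $\Lambda_0=I$. Note that the first bound in (A) implies $\pi_Gw^q\le Cw(G)^p$ for every $q$.

\emph{Step 1: the chain $Z_j$.} The classes in $\cC_{j-1}$ partition $\cS$, and $h_D=\ind_D$. We regard functions on $\cC_{j-1}$ as functions on $\cS$. The generator of $Z_j$ is $\bar Qg(D)=\pi_DQ_jg$. By induction, the total jump rate at $D$ is at most $Cw(D)^p$. A reaction in $\Gamma_j$ that leads from $x\in D$ into $D'\neq D$ contributes at least $\exp(-Cw(x)^p)$ to $\bar Q(D,D')$. In particular, the communicating classes of $Z_j$ correspond to the $\sim_j$-classes.

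Let $\mu$ be as in (B), and put $\bar\mu(D)=\mu(D)$. If $g$ is a function on $\cC_{j-1}$ with $|g|\le1$, then $Q_ig=0$ for $1\le i<j$. Hence $|\mu Q_jg|\le\eta+CMN^{-\delta}$. The measure $\mu$ also satisfies the hypothesis of (B) at level $j-1$. So, with $\eta'=\omega(\eta)$,
\begin{equation}\label{approx}
\|\mu-\mu\Lambda_{j-1}\|_q\le M\eta',\qquad|\bar\mu\bar Qg|\le M\eta'.
\end{equation}

\emph{Step 2: Green functions.} Let $D\in\cC_{j-1}$ with $w(D)\le R$. We consider two cases.
\begin{itemize}
\item[(i)] $D$ lies in a $\sim_j$-class that is not closed. Let $g(D')$ be the expected total time that $Z_j$, started at $D'$, spends at $D$.
\item[(ii)] $D$ lies in a closed class that contains another element $O$ with $w(O)\le R$. Let $g(D')$ be the expected time spent at $D$ before hitting $O$.
\end{itemize}
By Lemma \ref{paths}, some sequence of reactions within $\{w\le CR\}$ leads from $D$ out of its $\sim_j$-class in case (i), and to $O$ in case (ii). Project this sequence to $\cC_{j-1}$ and erase the loops. The resulting path has at most $CR^d$ steps, each with rate at least $e^{-CR^p}$, and the total jump rates along it are at most $CR^p$. So $Z_j$ follows it with probability at least $e^{-CR^p}$, for a larger $p$. If it does so, no further time at $D$ is counted. The mean holding time at $D$ is at most $e^{CR^p}$. Therefore $0\le g\le g(D)\le e^{CR^p}$.

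The first-step equations give $\bar Qg=-\ind_D$ in case (i). In case (ii) they give $\bar Qg=-\ind_D+c_{DO}\ind_O$, where $0\le c_{DO}=\bar Qg(O)\le e^{CR^p}$. By \eqref{approx},
\begin{equation}\label{green}
\bar\mu(D)\le M\eta'e^{CR^p}\ \text{ in case (i)},\qquad|\bar\mu(D)-c_{DO}\bar\mu(O)|\le M\eta'e^{CR^p}\ \text{ in case (ii)}.
\end{equation}

\emph{Step 3: proof of (A).} Let $G\in\cC_j$, and start $X^N$ at a point of $G$ with weight $w(G)$. Let $\mu^N$ be the average of its laws over $[0,\tau]$, where $\tau=N^{\delta/2-\alpha_j}$. By Dynkin's formula $\|\mu^N\A^N\|_0\le2/\tau$. So for large $N$, the hypothesis of (B) holds with $\eta=2N^{-\delta/2}$ and $M=\exp(Cw(G)^b)$. The expected number of firings of reactions outside $\Gamma_1\cup\dots\cup\Gamma_j$ up to time $\tau$ is $O(N^{-\delta/2})$, so $\mu^N(G)\to1$.

By the moment bound, a subsequence of $\mu^N$ converges in every norm $\|\cdot\|_q$. Its limit $\pi$ is a probability measure on $G$ with $\pi(e^{w^a})\le M$. By \eqref{approx}, $\pi=\pi\Lambda_{j-1}$ and $\bar\pi\bar Q=0$. The total jump rate is $\bar\pi$-integrable, so the jump chain of $Z_j$ on $G$ has a finite invariant measure. Hence $Z_j$ is positive recurrent on $G$, with $\bar\pi_G=\bar\pi$ and $\pi_G=\pi$. In case (ii), the identity $\bar\pi_G\bar Qg=0$ gives
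\begin{equation}\label{ratio}
\bar\pi_G(D)=c_{DO}\,\bar\pi_G(O).
\end{equation}

For the lower bound, let $x\in O\subset G$ with $O\in\cC_{j-1}$, and take $R=Cw(x)^{b/a}$. The moment bound gives $\pi_G(w\le R)\ge1/2$. So some $D$ with $w(D)\le R$ has $\bar\pi_G(D)\ge cR^{-d}$. Either $D=O$ or \eqref{ratio} applies, and in both cases $\bar\pi_G(O)\ge e^{-CR^p}$. Now use $\pi_G(x)=\bar\pi_G(O)\pi_O(x)$ and the induction hypothesis.

\emph{Step 4: proof of (B).} Let $G\in\cC_j$ with $w(G)\le R$. By \eqref{green} and \eqref{ratio}, on the set of $D\subset G$ with $w(D)\le R$, the measure $\bar\mu$ is within $M\eta'e^{CR^p}$ of a multiple of $\bar\pi_G$ in total variation. Comparing total masses gives
\[
\sum_{D\subset G}|\bar\mu(D)-\mu(G)\bar\pi_G(D)|\le2M\eta'e^{CR^p}+2\mu(G\cap\{w>R\})+2\mu(G)\pi_G(w>R).
\]
By (A), $\pi_G(w>R)\le e^{-R^a/2}$ unless $w(G)\ge cR^{a/b}$. Sum over these $G$, of which there are at most $CR^d$. The other closed classes lie in $\{w>R\}$, and the non-closed classes are covered by \eqref{green} and the moment bound. We obtain
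\[
\|\mu\Lambda_{j-1}-\mu\Lambda_j\|_0\le CM\big(\eta'e^{CR^p}+\exp(-R^c)\big).
\]
Choose $R$ so that $e^{CR^p}=(\eta')^{-1/2}$. We may assume that $\eta'$ is small, since otherwise (B) is trivial. With \eqref{approx}, this proves (B) for $q=0$. For general $q$, use $\|\nu\|_q^2\le\|\nu\|_0\|\nu\|_{2q}$ and $\|\mu\|_{2q}+\|\mu\Lambda_j\|_{2q}\le CM$.
\end{proof}

\subsection{Proof of Theorem \ref{main} under Condition \ref{M}}\label{sec:M}

Let $\cT$ be the union of the non-closed $\sim_L$-classes. For $G\in\cC_L$, $h_G(x)$ is the probability that $Z_L$ enters $G$ when started from the class of $x$. Let $h^N_G(x)$ be the probability of entering $G$ from $x$ for the chain with generator $\sum_jN^{\alpha_j}Q_j$. For a function $g$ on $\cC_L$, put $Hg=\sum_Gg(G)h_G$ and $H^Ng=\sum_Gg(G)h^N_G$. These two functions agree outside $\cT$. The first-step equations give
\begin{equation}\label{harm}
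\sum_{j=1}^LN^{\alpha_j}Q_jH^Ng=0,\qquad Q_iHg=0\quad(1\le i<L),\qquad\Lambda_{L-1}Q_LHg=0.
\end{equation}

\begin{lemma}\label{absorb}
We have $\sum_Gh_G=1$. If $|g|\le1$, then $|H^Ng(x)-Hg(x)|\le\exp(Cw(x)^b)\,\omega_N$.
\end{lemma}

\begin{proof}
Put $M=\exp(Cw(x)^b)$, and let $N$ be large. Let $\sigma=\exp((\log N)^\gamma)$, where $\gamma\in(0,1)$ is chosen below, and let $\tau=\sigma N^{-\alpha_L}$. In this proof $\mu_s$ is the law of the process started at $x$, and $\mu$ is the average of $\mu_s$ over $[0,\tau]$. Then $\|\mu\A^N\|_0\le2/\tau$.

Proposition \ref{static}(B) at level $L$, with $\eta=2/\sigma$, gives $\mu(\cT)\le M\omega(2/\sigma)$. Only a natural or slow reaction can lead into $\cT$ from its complement. Hence $\mu_\tau(\cT)\le M\omega(2/\sigma)+M\tau$. By Dynkin's formula and \eqref{harm},
\[
|\mu_\tau H^Ng-H^Ng(x)|\le M\tau,\qquad|\mu_\tau Hg-Hg(x)|\le\sigma\,|(\mu-\mu\Lambda_{L-1})Q_LHg|+M\tau.
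\]
If $L=1$, then $\mu=\mu\Lambda_{L-1}$. Otherwise Proposition \ref{static}(B) at level $L-1$, with $\eta=N^{-\delta}$, bounds the term containing $\sigma$ by $M\sigma\omega_N$. The constants in this $\omega_N$ do not depend on $\gamma$. Choose $\gamma$ smaller than its exponent $c$. Then every error above is at most $M\omega_N$, for new constants. Since $|\mu_\tau(H^Ng-Hg)|\le2\mu_\tau(\cT)$, the estimate follows. Finally, $g=1$ gives $\sum_Gh_G(x)\ge1-\mu_\tau(\cT)-M\omega_N$, and the right side tends to $1$.
\end{proof}

Now start the process at $x_0$, and put $s_N=N^{-\alpha_L/2}$. By \eqref{apriori}, $\|\mu_s\A^N\|_0\le C\ell_N^p/s$. So for large $N$, Proposition \ref{static}(B) applies with $\eta=N^{-\delta/3}$ and gives
\begin{equation}\label{local}
\|\mu_s-\mu_s\Lambda_L\|_q\le\omega_N\qquad(s_N\le s\le T).
\end{equation}
Define a measure on $\cC_L$ by $\varrho_s(G)=\mu_sh^N_G$. For $s\ge s_N$ we have
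\begin{equation}\label{masses}
\sum_G|\varrho_s(G)-\mu_s(G)|\le\mu_s(\cT)\le\omega_N.
\end{equation}
Let $\hat\A^R$ be the generator $\hat\A$ with the rows of classes with $w(G)>R$ set to zero. Its rates are at most $CR^p$. For $|g|\le1$ and $s\ge s_N$,
\begin{align*}
\partial_s\varrho_sg=\mu_s(Q_0+Q^N_-)H^Ng&=\mu_sQ_0Hg+O(\omega_N)\\
&=\sum_G\mu_s(G)\hat\A g(G)+O(\omega_N)\\
&=\varrho_s\hat\A^Rg+O\big(R^p\omega_N+e^{-R^a/2}\big).
\end{align*}
The first equality is \eqref{harm}. The second uses Lemma \ref{absorb} on $\{w\le(\log N)^c\}$, with $c$ small, and the moment bound elsewhere. The third is \eqref{local}. The last uses \eqref{masses} and the moment bound. For $s\le s_N$, both $\partial_s\varrho_sg$ and $\varrho_s\hat\A^Rg$ are $O(R^p)$.

Let $\hat\varrho^R_t$ be the law at time $t$ of the chain with generator $\hat\A^R$ and initial law $(h_G(x_0))_G$. Lemma \ref{absorb} at $x_0$ and Duhamel's formula give, in total variation,
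\begin{equation}\label{duh}
\|\varrho_t-\hat\varrho^R_t\|_0\le R^p\omega_N+Ce^{-R^a/2}\qquad(t\le T).
\end{equation}
By \eqref{masses}, $\varrho_T$ gives mass at most $Ce^{-R^a}+\omega_N$ to $\{G:w(G)>R\}$. Letting $N\to\infty$ in \eqref{duh} shows that the averaged chain enters this set by time $T$ with probability at most $Ce^{-R^a/2}$. Its complement is finite. So the averaged chain does not explode, and its law $\hat\varrho_t$ is within $Ce^{-R^a/2}$ of $\hat\varrho^R_t$. Taking $R=\ell_N$ and combining \eqref{local}--\eqref{duh} yields
\[
\Big\|\mu_t-\sum_G\hat\varrho_t(G)\pi_G\Big\|_0\le\omega_N\qquad(t_0\le t\le T).
\]
By Fatou's lemma the limit inherits the moment bounds. The Cauchy--Schwarz inequality then gives the same estimate in every $\|\cdot\|_q$. Thus $|u^N-\hat u|_0\le\omega_N$.

It remains to pass to derivatives. Let $N\le N'\le2N$ and $R=R_{2N}$. By Corollary \ref{cor}, Proposition \ref{trunc} and \eqref{LK},
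\[
|u^N-u^{N'}|_{n-1}\le\frac CN+CR^p\,|u^N_R-u^{N'}_R|_0^{1/n}\le\frac CN+C\ell_N^p\,\omega_N^{1/n}\le\omega_N.
\]
Summing over $N,2N,4N,\dots$ shows that $\hat u$ is $C^{n-1}$ and that $|u^N-\hat u|_{n-1}\le\omega_N$. \qed

\subsection{Proof of Theorem \ref{rate}}\label{sec:rate}

Theorem \ref{main} applies to every initial state. So the transition kernels converge to the kernels $P_t$ in \eqref{limitkernel}, formed from the averaged model, and $P_t\to\Pi$ as $t\downarrow0$. By \eqref{moments} and Fatou's lemma, $P_t$ and $\Pi$ preserve polynomial growth, uniformly for $t\le T$. By \eqref{relax}, so does $\Delta=\int_0^\infty(e^{sQ_1}-\Pi)\,ds$. The backward equation and $Q_1\Pi=0$ give $Q_1\Delta=\Pi-I$. Hence, for polynomially growing $\phi$,
\begin{equation}\label{poisson}
N(I-\Pi)\phi=Q_0\Delta\phi-\A^N\Delta\phi.
\end{equation}

Put $g_s=P_{t-s}f$, with $P_0=\Pi$. Then $Q_1g_s=0$, and the backward equation of the averaged chain reads $\partial_sg_s=-\Pi Q_0g_s$. Dynkin's formula gives
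\[
u^N-\hat u=\mu_t(I-\Pi)f+\int_0^t\mu_s(I-\Pi)Q_0g_s\,ds.
\]
Insert \eqref{poisson} in both terms, and apply Dynkin's formula to $\psi_s=\Delta Q_0g_s$. For $v^N=N(u^N-\hat u)$ this gives
\begin{equation}\label{second}
v^N=\mu_t(Q_0\Delta f-\psi_t)-(\partial_t\mu_t)\Delta f+\psi_0(x_0)+\int_0^t\mu_s(Q_0\psi_s+\partial_s\psi_s)\,ds.
\end{equation}
The test functions here do not depend on $N$, and they are polynomially growing uniformly in $(s,t,\theta)$.

Our estimates are uniform over $|f|\le w^q$, so for each fixed $\theta$ they apply to these test functions. First, \eqref{second} and \eqref{apriori} give
\[
\|\mu_t-P_t(x_0,\cdot)\|_q\le\frac{C\ell_N^p}{Nt}\qquad(0<t\le T).
\]
Next, \eqref{LK} and \eqref{apriori} give $|u^N-\hat u|_1\le C\ell_N^pN^{-1/2}$, which controls $\partial_t\mu_t$ on $[t_0,T]$. Insert both bounds in \eqref{second}, using \eqref{moments} for $s\le1/N$. It follows that $v^N$ has a limit $u_1$, and that $|v^N-u_1|_0\le CN^{-1/3}$.

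By \eqref{apriori}, $|v^N|_n\le CN\ell_N^p$ for every $n$. Given $r$, take $n$ large. For $N\le N'\le2N$, \eqref{LK} gives
\[
|v^N-v^{N'}|_r\le CN^{-(1-r/n)/3}(N\ell_N^p)^{r/n}\le CN^{-1/4}.
\]
Summing over $N,2N,4N,\dots$ shows that $u_1$ is $C^r$ and that $|v^N-u_1|_r\le CN^{-1/4}$. \qed

\section{Illustrative Examples}\label{sec:ex}

\subsection{Networks with infinite fast subsystems}

Consider a mass-action network with positive smooth rate constants. Suppose that, for each value of the exponent, the reactions with that exponent are complex balanced at a common equilibrium $\bar c(\theta)\in(0,\infty)^d$, continuous in $\theta$. Detailed balanced networks are examples, provided that opposite reactions have the same exponent. For every $N$ the process is non-explosive and has the stationary measure $\pi(x)=\prod_i\bar c_i^{\,x_i}/x_i!$ \cite{ACK,ACKK}. Hence $\P_x(X^N(s)=y)\le\pi(y)/\pi(x)$, and Condition \ref{M}(B) holds with $a=1$ and $b=2$. Part (C) holds because complex balanced networks are weakly reversible. So Theorem \ref{main} applies with no further hypothesis and for any number of time-scales. Such networks need not be exponentially ergodic \cite{KimKim}.

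For a non-ergodic example, take one gene with natural reactions $\s G\to\s G^*$ and $\s P\to\emptyset$, and fast reactions $\s G^*\to\s G^*+\s P$ and $\s G^*\to\s G$ with exponent $1$. The fast dynamics has infinitely many absorbing states. The increase in $\s P$ is dominated by a sum of one plus a Poisson number of geometric variables, so Condition \ref{M} holds. The fast dynamics stops after an exponential time, which gives \eqref{relax}. By Theorem \ref{rate}, all sensitivities converge at rate $1/N$ to those of the model with geometric bursts.

\subsection{Proof of Theorem \ref{sharp}}

\noindent\textbf{Part (A).} Let a species $\s V$, initially absent, be produced at rate one. At time $1$ it has the law $p_v=e^{-1}/v!$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. With $\epsilon_v=p_v/4$, put
\[
\rho_v(\theta)=\frac12+\frac\theta{p_v}\big(\chi(\theta/\epsilon_v)-\chi(\theta/\epsilon_{v+1})\big).
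\]
Then $\frac14\le\rho_v\le\frac34$, and $\rho_v=\frac12$ near $\theta=0$. Let a single molecule switch from $\s A$ to $\s B$ at rate $N\gamma_v\rho_v(\theta)$ and back at rate $N\gamma_v(1-\rho_v(\theta))$, where $v$ is the current number of $\s V$. Choose $\gamma_v\in(0,1]$ so small that the derivatives of $\gamma_v\rho_v$ up to order $v+2$ are bounded by one. The fast subsystem has two states and is ergodic, and the natural propensity is constant. So the hypotheses of \cite[Theorem 3.2]{GK} hold, as does Condition \ref{F} with $w=1+v$.

Let $f$ be the number of $\s B$. The generators at $\theta$ and at $0$ are bounded and differ by $O(N\theta^2)$ in norm. Hence $\partial_\theta u^N(1,0)=0$ for every $N$. For the reduced model the sum telescopes:
\[
\hat u(1,\theta)=\sum_vp_v\rho_v(\theta)=\tfrac12+\theta\chi(\theta/\epsilon_0).
\]
Thus $\partial_\theta\hat u(1,0)=1$.

\medskip\noindent\textbf{Part (B).} We use the faster time-scale to test counters for zero, an idea familiar from chemical computation \cite{SCWB}. There are counters $\s X_0,\s X_1,\s V,\s V'$, initially zero, and control species $\s B,\s I,\s S,\s A^i_j,\s T^i_j,\s E^i,\s W^i$ for $i,j\in\{0,1\}$. Exactly one control molecule is present at all times, initially $\s B$. Let $\theta_0=1$ and $\theta_1=\theta\in[1,2]$. The kinetics is mass action, and unmarked rate constants equal one. The reactions with exponent $1$ are
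\begin{gather*}
\s B\xrightarrow{2}\s B+\s V,\qquad\s B\to\s I,\qquad\s I+\s V'\to\s I+\s V,\qquad\s I\to\s S,\qquad\s S\to\s A^i_0+\s X_0,\\
\s A^i_j+\s X_j\xrightarrow{\theta_i}\s A^i_j+2\s X_{1-j},\qquad\s A^i_j\to\s T^i_j,\qquad\s T^i_j+\s V\to\s A^i_{1-j}+\s V',\qquad\s T^i_j\to\s E^i,\qquad\s E^i\to\s W^i,
\end{gather*}
together with the degradations $\s Y+\s X_j\xrightarrow{4}\s Y'$ for every control species $\s Y$ and each $j$. Here $\s Y'=\s I$ if $\s Y$ is of type $\s A$ or $\s T$, and $\s Y'=\s Y$ otherwise. The reactions with exponent $2$ are the \emph{tests}
\[
\s S+\s X_j\to\s I+\s X_j,\qquad\s S+\s V'\to\s I+\s V',\qquad\s T^i_j+\s X_j\to\s I+\s X_j,\qquad\s E^i+\s V\to\s I+\s V.
\]

The total number $x$ of $\s X_0$ and $\s X_1$ increases by one at rate at most $N(2x+2)$ and decreases by one at rate $4Nx$. So $\A^Ne^{x/2}\le N(C-ce^{x/2})$. The total number of $\s V$ and $\s V'$ changes only while the control is $\s B$, and it increases by a geometric amount. Therefore Condition \ref{M}(B) holds with $a=\frac12$ and $b=1$.

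As $N\to\infty$, the jump chain converges to the chain in which the tests have priority. We analyse this limit. It leaves $\s B$ with $v$ molecules of $\s V$, where $v$ has law $\frac13(\frac23)^v$. From $\s I$ it almost surely empties $\s X_0,\s X_1,\s V'$, and only then can it start an \emph{attempt}, by passing from $\s S$ to $\s A^i_0$ with $i$ uniform. Given $v$, the attempts are independent and identically distributed. Each ends in $\s I$ or in $\s W^i$.

To reach $\s W^i$, an attempt must complete $v+1$ phases. In each phase it must double every molecule of the current $\s X_j$, and no molecule may degrade. Let $s_v(\theta_i)>0$ be the probability of this. The parameter enters only through the $2^{v+1}-1$ doubling steps. Each has probability $\theta_ix/(\theta_ix+y)$, where $x\ge1$ and $y\ge4x$ do not depend on $\theta_i$. Consequently
\[
\frac{s_v(\theta)}{s_v(1)}\ge\Big(1+\tfrac23(\theta-1)\Big)^{2^{v+1}-1}\ge1+\tfrac23\,2^v(\theta-1).
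\]

The limiting jump chain reaches $\s W^0$ or $\s W^1$ in finitely many steps, and until then all jump rates of $X^N$ are at least $N$. If $f$ is the number of $\s W^1$, it follows that for every $t>0$
\[
u^N(t,\theta)\to u(\theta)=\sum_{v\ge0}\frac13\Big(\frac23\Big)^v\frac{s_v(\theta)}{s_v(\theta)+s_v(1)}.
\]
The last fraction is always at least $\frac12$, with equality at $\theta=1$. For $\theta=1+2^{-m}$ and $v\ge m$ it is at least $\frac58$. Hence $u(1+2^{-m})-u(1)\ge\frac18(\frac23)^m$, and $u$ is not Lipschitz.

This network violates only part (C) of Condition \ref{M}. To violate only part (A), give the tests exponent $1$. Whenever a test is enabled, switch off all reactions other than the tests and the degradations. Then $L=1$, and the moment bound and the limit $u$ are unchanged.

\medskip\noindent\textbf{Part (C).} Take the fast reactions $\s A+\s B\to2\s A$ and $\s A\to\s B$, with rate constants one. Take the natural reactions $\s A\to2\s A$ and $\s B\to\s A+\s B$, both with rate constant $\theta\in[0,1]$. Start with one molecule of $\s B$, and let $f$ be the indicator that $\s A$ is present. The total population is a Yule process with rate $\theta$, so both conditions hold. The fast dynamics always eliminates $\s A$, so $\hat u=0$. Also $u^N(1,0)=0$.

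Let $\theta=1$ and $m=\lceil2\log N/\log\log N\rceil$. Condition on a path of the Yule process that ends at $2m$ at time $1$. After the last birth, $\s A$ is present. From then on its number $i$ jumps up at rate $Ni(2m-i)$ and down at rate $Ni$. For $i\le m$ the ratio of these rates is at least $m$, so the probability of reaching $0$ before $m$ is at most $m^{-i}$. The expected number of jumps from $m$ to $m-1$ in unit time is at most $Nm$. So $\s A$ dies out by time $1$ with probability at most $1/m+Nm^{2-m}$, which tends to zero. For large $N$,
\[
u^N(1,1)\ge\tfrac12e^{-1}(1-e^{-1})^{2m-1}=N^{-O(1/\log\log N)}.
\]
By the mean value theorem, $\sup_\theta|\partial_\theta u^N(1,\theta)|$ has the same lower bound.

\medskip\noindent\textbf{Part (D).} Consider the heat-shock network of \cite[Section 5]{GK}. The reactions $\s S_1\to\s S_2$, $\s S_2\to\s S_1$ and $\s S_2\to\s S_3$ have rate constants $N\theta$, $2N$ and $5$. Start with $20$ molecules of $\s S_1$, and let $f$ be the number of $\s S_3$. The state space is finite, so \eqref{relax} holds on any compact interval of positive $\theta$.

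The molecules move independently. Each is outside $\s S_3$ at time $t$ with probability
\[
\frac{\xi_+e^{-\xi_-t}-\xi_-e^{-\xi_+t}}{\xi_+-\xi_-},
\]
where $\xi_-<\xi_+$ solve $\xi^2-(N(\theta+2)+5)\xi+5N\theta=0$. With $\kappa=5\theta/(\theta+2)$, expansion in $1/N$ gives
\[
\hat u=20(1-e^{-\kappa t}),\qquad u_1=-20e^{-\kappa t}\,\frac\kappa{\theta+2}\,\big(1+(5-\kappa)t\big).
\]
At $\theta=t=1$ we find $\partial_\theta\hat u\approx4.197$ and $\partial_\theta u_1\approx9.4\ne0$. \qed

\appendix
\section{Appendix}

Consider finitely many reactions on $\N_0^d$, where reaction $k$ is enabled exactly on $\{x\ge\nu_k\}$ and $\nu_k+\zeta_k\in\N_0^d$. Such a system is a Petri net. Write $x\sim y$ if $x$ and $y$ can be reached from each other. Paths can be translated by any $z\in\N_0^d$, so $x\sim y$ implies $x+z\sim y+z$. That is, $\sim$ is a congruence.

A set is \emph{semilinear} if it is a finite union of sets $\{b+\sum_in_ip_i:n_i\in\N_0\}$, each given by finitely many vectors $b,p_i$ with entries in $\N_0$. We use two classical facts. Every congruence on $\N_0^d$ is a semilinear subset of $\N_0^{2d}$ \cite{ES}. The semilinear sets are exactly the sets definable in Presburger arithmetic \cite{GS}. Effective results on mutual reachability, much stronger than we need, are due to Leroux \cite{Leroux}.

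\begin{lemma}\label{paths}
There is a constant $C$, depending only on the reactions, with the following properties.
\begin{itemize}
\item[(A)] If $x\sim y$, then some path from $x$ to $y$ stays in $\{z:\|z\|\le\max(\|x\|,\|y\|)+C\}$.
\item[(B)] If the class of $x$ is not closed, then it contains a state $y$ with $\|y\|\le C(1+\|x\|)$ at which an enabled reaction leaves the class.
\end{itemize}
\end{lemma}

\begin{proof}
Order $\N_0^d$ by norm, breaking ties lexicographically. This is a translation invariant well-order $\prec$. The states that are not $\prec$-least in their class form a set that is upward closed in the coordinatewise order. By Dickson's lemma this set has finitely many minimal elements $g_i$. For each of them fix $g_i'\prec g_i$ with $g_i'\sim g_i$, and fix paths between the two in both directions.

If $x$ is not least in its class, then $x\ge g_i$ for some $i$. The translated paths join $x$ to $x-g_i+g_i'\prec x$, in both directions, within norm $\|x\|+C$. Repeating this joins $x$ to the least element of its class. Doing the same for $y$ proves (A).

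For (B), consider the set of pairs $(x,y)$ such that $x\sim y$ and, for some $k$, $y\ge\nu_k$ and $y+\zeta_k\not\sim y$. It is definable in Presburger arithmetic, and hence semilinear. Write a pair $(x,y)$ in this set as $b+\sum_in_ip_i$, and delete the terms for which the first $d$ coordinates of $p_i$ vanish. The result is a pair $(x,y')$ in the same set. The remaining $n_i$ sum to at most $\|x\|$, so $\|y'\|\le C(1+\|x\|)$.
\end{proof}

\end{document}
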